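\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{array}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\DontPrintSemicolon

\newcommand{\Ot}{\tilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of Nearly Work-Efficient\\ Parallel Digraph Reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fineman proved that the vertices reachable from a source in a directed
graph with $n$ vertices and $m$ arcs can be found with $\Ot(m)$ work and
$\Ot(n^{2/3})$ span. His algorithm adds $\Ot(n)$ shortcuts that bring the
diameter down to $\Ot(n^{2/3})$. His proof and its successors have two
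stages. They analyze a sequential construction and then parallelize it,
either by duplicating vertices at the edge of each search or by a
reduction through directed low-diameter decompositions.

This paper gives a self-contained proof in one stage. The algorithm
samples pivots, searches from them to a random radius, adds shortcuts,
and deletes the arcs that cross the resulting balls. One short sampling
lemma bounds the work, the effect of truncating the searches, and the
diameter. The diameter bound is the solution of a two-term linear
recurrence.

All the bounds in Fineman's theorem are met or improved. With a different
value of its one parameter, the same proof gives the $n^{1/2+o(1)}$ span
of Jambulapati, Liu, and Sidford.
\end{abstract}

\section{Introduction}\label{sec:intro}

Digraph reachability can be solved in parallel with nearly linear work
and strongly sublinear span, but the known proofs of this fact are long.
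This paper gives a short one.

The \defn{work} of a parallel algorithm counts all of its operations, and
the \defn{span} counts those on a longest chain of dependent operations.
The notation $\Ot$ suppresses factors polylogarithmic in $n$. An event
holds \defn{with high probability} if it fails with probability at most
$n^{-c}$, where $c\ge1$ is any constant fixed in advance. Hidden constants
may depend on $c$.

\paragraph{Problem and history.}
The input is a digraph with $n$ vertices and $m$ arcs, together with a
source $s$. The output is the set of vertices that $s$ can reach.
Breadth-first search (BFS) has linear work but may need $\Omega(n)$ steps.
Ullman and Yannakakis~\cite{UY} and Spencer~\cite{Spencer} reduced the span
at the price of more work. Fineman~\cite{Fineman} was the first to combine
$\Ot(m)$ work with strongly sublinear span on all graphs. Jambulapati, Liu,
and Sidford~\cite{JLS}, henceforth JLS, lowered his exponent from $2/3$ to
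$1/2+o(1)$. Both papers parallelize a sequential recursion by truncating
its searches and copying the ``fringe'' of each search into several
subproblems. The analysis then has to be redone to account for the copies.

Two recent papers simplify this approach. Haeupler, Jiang, and
Saranurak~\cite{HJS} replace the fringes with a general reduction to graphs
whose diameter is already fairly small. Their reduction uses a parallel
directed low-diameter decomposition and then merges its clusters
hierarchically. Ashvinkumar, Bernstein, Probst Gutenberg, and
Saranurak~\cite{ABPS}, on the way to better bounds for non-sparse graphs,
derive the sequential JLS bound from the key lemma of~\cite{JLS} with a
square-root potential, and they parallelize it using~\cite{HJS}. This
combination appears to be the simplest existing proof.
Table~\ref{tab:compare} lists the ingredients of each proof.

\begin{table}[t]
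\centering\small
\setlength\extrarowheight{2pt}
\begin{tabular}{|l|>{\raggedright\arraybackslash}p{4.1cm}|>{\raggedright\arraybackslash}p{3.6cm}|>{\raggedright\arraybackslash}p{4cm}|}
\hline
 & Progress per round & Counting subpaths & Keeping searches shallow\\
\hline\hline
Fineman~\cite{Fineman} & separate lemmas for paths and for search sizes
 & geometric-mean potential, Karp's theorem & duplicated fringes\\ \hline
JLS~\cite{JLS} & separate lemmas for paths and for search sizes
 & induction over the recursion & duplicated fringes\\ \hline
\cite{ABPS} with \cite{HJS} & the lemmas of JLS
 & square-root potential & low-diameter decomposition, cluster merging\\ \hline
This paper & Lemma~\ref{lem:key} for both
 & $a_{i+1}\le a_i+2ka_{i-1}$ & a union bound\\ \hline
\end{tabular}
\caption{Ingredients of the proofs that reachability has a parallel
algorithm with $\Ot(m)$ work and $\Ot(n^{2/3})$ span.}\label{tab:compare}
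\end{table}

\subsection{Shortcutting and Contributions}

A \defn{shortcut} is an arc $(u,v)$ for which $u$ already reaches $v$. The
\defn{diameter} of a digraph is its largest finite distance. Shortcuts
preserve reachability, and BFS is fast when the diameter is small, so the
task is to find a few shortcuts that make the diameter small.

Fineman's main theorem~\cite[Theorem~5.1]{Fineman} produces $O(n\log^4n)$
shortcuts with $O(m\log^6n+n\log^{10}n)$ work and $O(n^{2/3}\log^{21}n)$
span. The resulting diameter is $O(n^{2/3}\log^{4/3}n)$ with high
probability. This paper proves the following in the same model.
\begin{itemize}
\item (Theorem~\ref{thm:main}.) A randomized algorithm produces
$O(n\log^2n)$ shortcuts with $O(m\log^3n+n\log^5n)$ work and $O(n^{0.662})$
span, all in the worst case. The resulting diameter is $O(n^{0.662})$ with
high probability.
\item (Corollary~\ref{cor:reach}.) Single-source reachability has a Las
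Vegas algorithm with the same work and, with high probability, the same span.
\item In both results, $n^{0.662}$ can be lowered to $n^{1/2+o(1)}$ at the
cost of logarithmic factors in the work and the number of shortcuts.
\end{itemize}
The exponents are known from~\cite{JLS}; the contribution is the proof. The
only results it imports are standard parallel routines for prefix sums,
sorting, and dictionaries. Fineman's separate postprocessing step for
directed spanning trees is not revisited.

\subsection{Overview of the Algorithm and Analysis}

Fix an integer $\lambda$ with $3\le\lambda\le n$. The value $\lambda=6$
suffices for Fineman's theorem. Set
\begin{equation}\label{eq:params}
 k=\frac{\lambda(\lambda-1)}2,\qquad h=\lceil\log_k n\rceil,\qquad
 p_i=k^{\,i-h},\qquad D=24\lambda^h,\qquad L=32khD .
\end{equation}
The main subroutine is Algorithm~\ref{alg:pass}, and one execution of it is
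a \defn{pass}. A pass has $h$ rounds. From one round to the next, the
sampling rate grows by a factor of $k$ and the search radius decreases.
The shortcuts found in a pass are not used until the pass ends.

\begin{algorithm}[t]
\small
\caption{One shortcutting pass on a digraph $G$ with $n$ vertices and $m$
arcs}\label{alg:pass}
$G_0:=G$ and $S:=\emptyset$\;
\For{$i:=1$ \KwTo $h$}{
 draw $r_i$ uniformly from $\{(h-i)L+1,\ldots,(h-i+1)L\}$\;
 make each vertex of $G_{i-1}$ a \emph{pivot} independently with probability $p_i$\;
 \ForEach{\textup{pivot} $x$}{
  $B^+(x):=\{v:\dist_{G_{i-1}}(x,v)\le r_i\}$ and
  $B^-(x):=\{v:\dist_{G_{i-1}}(v,x)\le r_i\}$\;
  add to $S$ the arcs $(x,v)$ for $v\in B^+(x)$ and $(v,x)$ for $v\in B^-(x)$\;
  mark every vertex of $B^+(x)\cap B^-(x)$\;
  mark every arc with exactly one endpoint in $B^+(x)$, and likewise for $B^-(x)$\;
 }
 $G_i:=G_{i-1}$ without the marked vertices and arcs\;
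}
\Return $S$\;
\end{algorithm}

To make the cost a worst-case bound, a pass has a \defn{budget} of $48khm$.
It is charged $\deg(v)+m/n$ for each ball it computes and each vertex $v$ in
that ball, where $\deg(v)$ counts the arcs of $G$ entering or leaving $v$. A
pass that exceeds its budget aborts and returns $\emptyset$.

\begin{lemma}\label{lem:pass}
A pass returns a set $S$ of at most $48khn$ shortcuts. For every path $P$ in
$G$ with $D$ arcs, the expected distance in $G+S$ from the first vertex of
$P$ to the last is at most $D/2$.
\end{lemma}

\noindent It follows that $O(\log n)$ successive passes reduce the diameter
to at most $D$ with high probability.

\paragraph{Why the analysis is short.}
The rounds split $P$ into pieces. A piece is finished when some pivot joins
its ends by two shortcuts, so the goal is to count pieces. The sampling
lemma says that after round $i$ splits a piece, the new pieces together
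have at most $2/p_i$ vertices near them in expectation. Round $i+1$ samples
only about $2p_{i+1}/p_i=2k$ of those vertices, and so it makes about $2k$
further cuts \emph{in all the new pieces combined}. It therefore takes two
rounds to multiply the number of pieces by about $2k$, and the final count
is about $(2k)^{h/2}$. The same lemma, applied to a path with one vertex,
says that a vertex lies in at most $2k$ balls per round in expectation. This
bounds the work.

\paragraph{Handling truncated searches.}
A path can leave a truncated forward ball, and hence be cut by it many
times. This requires a vertex of the path at distance exactly $r_i$ from the
pivot. Each vertex lies in few balls and the radius is random, so most
passes never do this to $P$. The analysis gives up on the others.

\paragraph{Sources of the ideas.}
Partitioning by searches from a random pivot goes back to Coppersmith et
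al.~\cite{CFHP}. From Fineman~\cite{Fineman} come the shortcuts through
pivots, bridges, the tree of subpaths, the decreasing random radii, and the
repeated passes with aborts. The pairwise comparison inside
Lemma~\ref{lem:key} is also his asymmetry argument. Shortcutting with a
geometrically growing sampling rate is due to JLS, and Lemma~\ref{lem:key}
is a variant of their lemma that $t$ pivots shrink the set of path-related
vertices by a factor of $2/(t+1)$ in expectation. Its last step is the
counting trick behind the sampling lemma of G\"artner and Welzl~\cite{GW}.
Blelloch et al.~\cite{BGSS} use rounds of arc deletions in place of
recursion to find strongly connected components. Accepting the occasional
cut by a ball of random radius is the principle of low-diameter
decomposition, as used in~\cite{HJS}. This paper adds three observations:
the pivots' own balls can be truncated with no repair, one lemma controls
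both paths and search sizes, and a linear recurrence can replace the
potential function.

\section{Preliminaries}\label{sec:prelim}

Assume $n\ge6$ and, as in~\cite{Fineman}, $m\ge n/2$. Graphs have no loops or
repeated arcs. The graph $G+S$ is $G$ with the arcs of $S$ added, discarding
loops and duplicates. The distance $\dist_H(u,v)$ is the least number of
arcs on a directed path from $u$ to $v$ in $H$.

\paragraph{Paths and notation.}
Paths are directed and simple, and they may consist of a single vertex. A
path is identified with its vertex set when convenient. Prefixes and
suffixes may be empty. For a vertex set $Q$, let $R^+_r(H,Q)$ be the set of
vertices that can be reached from $Q$ by a path in $H$ with at most $r$ arcs.
Let $R^-_r(H,Q)$ be the set of vertices that can reach $Q$ by such a path.
Both sets are empty if no vertex of $Q$ belongs to $H$.

\paragraph{Tools.}
The probability used is linearity of expectation, the union bound, and
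Markov's inequality. Section~\ref{sec:parallel} uses three deterministic
routines, none of which needs concurrent writes. Prefix sums of $N$ numbers
take $O(N)$ work and $O(\log N)$ span~\cite{JaJa}. Sorting $N$ keys takes
$O(N\log N)$ work and $O(\log N)$ span~\cite{Cole}. In a 2--3 tree holding
$N$ keys, a sorted batch of $b$ lookups or insertions takes
$O(b\log(N+b))$ work and $O(\log(N+b))$ span~\cite{PVW}.

\section{Diameter Reduction with Truncated Searches}\label{sec:diam}

This section proves Lemma~\ref{lem:pass} and deduces the following theorem.
The \defn{full algorithm} performs $\lceil(c+3)\log_{4/3}n\rceil$ passes,
adding the output of each to the graph before starting the next.

\begin{theorem}\label{thm:diam}
The full algorithm adds $O(kn\log^2n)$ shortcuts. With probability at least
$1-n^{-c}$, the resulting graph has diameter at most $D$.
\end{theorem}

Sections~\ref{sec:setup}--\ref{sec:count} study one pass, run to completion
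without regard to its budget. Section~\ref{sec:finish} restores the budget
and combines the passes.

\subsection{Setting Up the Analysis}\label{sec:setup}

Consider round $i$. Define the balls $B^+(x)$ and $B^-(x)$ as in
Algorithm~\ref{alg:pass} for every vertex $x$ of $G_{i-1}$, whether or not it
is a pivot. The two balls of each pivot are called \defn{pivot balls}, and
they are counted with multiplicity. The arc deletions ensure that
\begin{equation}\label{eq:sep}
 \text{every path in $G_i$ lies entirely inside or entirely outside each
 pivot ball of round $i$.}
\end{equation}

Let $Q$ be a path in $G_{i-1}$. A vertex $x$ is a \defn{bridge} of $Q$ if
both of its balls meet $Q$. It \defn{tears} $Q$ if $B^+(x)\cap Q$ is not a
suffix of $Q$ or $B^-(x)\cap Q$ is not a prefix of $Q$. It \defn{stops} $Q$
if it is a bridge of $Q$ or tears $Q$.

If some pivot stops $Q$, then $Q$ is declared to have no children.
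Otherwise, no vertex of $Q$ is deleted, because the pivot responsible would
be a bridge. The deleted arcs then split $Q$ into paths of $G_i$, which are
the \defn{children} of $Q$. In this case each pivot ball meets $Q$ in a
prefix or a suffix, which has two consequences.
\begin{itemize}
\item[(C1)] The number of children is at most one more than the number of
pivot balls meeting $Q$, since each such ball marks at most one arc of $Q$.
\item[(C2)] No vertex reaches two different children in $G_i$. Indeed, a ball
that marked an arc between the two children contains one and misses the
other, so \eqref{eq:sep} applies.
\end{itemize}

Finally, put $r_0=\infty$ and define the \defn{weight} of a vertex set $Q$
after $i\ge0$ rounds by
\[
 w_i(Q)=|R^-_{r_i}(G_i,Q)|+|R^+_{r_i}(G_i,Q)| .
\]
Since $r_{i+1}\le r_i$, a forward ball of round $i+1$ can meet $Q$ only if
its center is in the first of these sets, and a backward ball only if its
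center is in the second. Hence, for any $Q$ determined by the first $i$
rounds,
\begin{equation}\label{eq:hit}
 \E[\text{number of pivot balls of round $i+1$ meeting $Q$}\mid
 \text{rounds }1,\ldots,i]\le p_{i+1}\,w_i(Q).
\end{equation}
Initially, $w_0(Q)\le2n\le2/p_0$.

\subsection{Sampling Leaves Little Weight}\label{sec:key}

\begin{lemma}\label{lem:key}
Fix the outcome of the rounds before round $i$, the radius $r_i$, and a path
$Q$ in $G_{i-1}$. Then, over the choice of pivots in round $i$,
\[
 \E\Bigl[\,\sum_{Q'\text{ child of }Q}w_i(Q')\Bigr]\le\frac2{p_i}.
\]
\end{lemma}

\begin{proof}
Say that a vertex $y$ \defn{survives} if $y\in R^-_{r_i}(G_i,Q')$ for some
child $Q'$. By (C2), the number of survivors is
$\sum_{Q'}|R^-_{r_i}(G_i,Q')|$. It suffices to bound its expectation by
$1/p_i$, because reversing all arcs gives the same bound for $R^+$.

Let $A=\{y:B^+(y)\cap Q\ne\emptyset\}$. Since $G_i$ is a subgraph of
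$G_{i-1}$, a survivor $y$ has a path in $G_i$ to a vertex of $B^+(y)\cap Q$.
In particular, all survivors belong to $A$. Say that $x$ \defn{kills} $y$ if
$y$ fails to survive under every pivot set containing $x$. Neither $A$ nor
this relation depends on the pivots actually drawn.

The claim is that, of any two distinct $x,y\in A$, one kills the other. A
vertex that stops $Q$ kills every vertex, so suppose that neither stops $Q$.
Then their backward balls miss $Q$, and their forward balls meet $Q$ in
suffixes. Name them so that $B^+(y)\cap Q\subseteq B^+(x)$, and apply
\eqref{eq:sep} in each of two cases.
\begin{itemize}
\item If $y\in B^+(x)$, then $B^-(y)$ contains $x$ and misses $Q$. So $y$
kills $x$.
\item If $y\notin B^+(x)$, then $B^+(x)$ contains $B^+(y)\cap Q$ and misses
$y$. So $x$ kills $y$.
\end{itemize}

For $y\in A$, let $U_y$ be the event that no pivot in $A\setminus\{y\}$ kills
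$y$. This event is necessary for $y$ to survive, and it is independent of
whether $y$ is a pivot. By the claim, at most one pivot $y\in A$ satisfies
$U_y$. Therefore
\[
 p_i\cdot\E[\text{number of survivors}]\le\sum_{y\in A}p_i\Pr[U_y]
 =\sum_{y\in A}\Pr[y\text{ is a pivot and }U_y]\le1 .\qedhere
\]
\end{proof}

Say that $v$ is on the \defn{rim} of $B^+(x)$ in round $i$ if
$\dist_{G_{i-1}}(x,v)=r_i$, and on the rim of $B^-(x)$ if
$\dist_{G_{i-1}}(v,x)=r_i$.

\begin{corollary}\label{cor:vertex}
In each round, a fixed vertex $v$ of $G$ lies in at most $2k$ pivot balls in
expectation. It lies on the rim of some pivot ball with probability at most
$2k/L$.
\end{corollary}

\begin{proof}
Suppose that $v$ belongs to $G_{i-1}$. The one-vertex path $\{v\}$ cannot be
torn, and a pivot is a bridge of it exactly when that pivot marks $v$. So
either $v$ is deleted and $w_i(\{v\})=0$, or the path is its own only child.
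Lemma~\ref{lem:key} thus gives $\E[w_i(\{v\})]\le2/p_i$. This bound also holds
if $v$ was deleted earlier, or if $i=0$. By \eqref{eq:hit}, the expected
number of pivot balls containing $v$ in round $i+1$ is at most
$2p_{i+1}/p_i=2k$.

For the rims, fix the first $i$ rounds. At most $w_i(\{v\})$ pairs of a center
and a direction can give a ball containing $v$ in round $i+1$. Such a pair
puts $v$ on the rim of a pivot ball only if the center is sampled and,
independently, $r_{i+1}$ takes one particular value. That has probability at
most $p_{i+1}/L$. Summing over the pairs and averaging over the first $i$
rounds gives $2k/L$.
\end{proof}

\subsection{Counting the Pieces of a Path}\label{sec:count}

Fix a path $P$ in $G$. Its \defn{piece tree} has the root $P$ at level $0$.
The nodes at level $i$ are the children, in round $i$, of the nodes at level
$i-1$. Level $h$ is empty, because $p_h=1$ and every vertex of a path is a
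bridge of that path. The leaves are exactly the nodes that get stopped, and
they partition $P$ into consecutive subpaths.

\begin{lemma}\label{lem:tree}
The expected number of nodes in the piece tree is at most $2\lambda^h$.
\end{lemma}

\begin{proof}
Let $a_i$ be the expected number of nodes at level $i$, and let $W_i$ be the
expected sum of $w_i(Q)$ over those nodes $Q$. By (C1) and \eqref{eq:hit},
$a_{i+1}\le a_i+p_{i+1}W_i$. For $i\ge1$, applying Lemma~\ref{lem:key} to each
node at level $i-1$ gives $W_i\le2a_{i-1}/p_i$. Also $W_0\le2/p_0$. Hence
\[
 a_0=1,\qquad a_1\le1+2k,\qquad a_{i+1}\le a_i+2k\,a_{i-1}\quad(1\le i<h).
\]
Since $\lambda+2k=\lambda^2$, induction gives $a_i\le\lambda^{i+1}$. The sum
of these bounds over $0\le i<h$ is at most $2\lambda^h$.
\end{proof}

\subsection{Completing the Proofs of Lemma~\ref{lem:pass} and
Theorem~\ref{thm:diam}}\label{sec:finish}

\begin{proof}[Proof of Lemma~\ref{lem:pass}]
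Each $G_i$ is a subgraph of $G$, so every arc returned is a shortcut. Each one
comes with a charge of at least $m/n$, so the budget allows at most $48khn$
of them.

Call a pass, run to completion, \emph{bad} if it exceeds its budget or if a
vertex of $P$ is ever on the rim of a pivot ball. By
Corollary~\ref{cor:vertex}, the expected total charge is at most
$2kh\sum_v(\deg(v)+m/n)=6khm$. By Markov's inequality, the budget is exceeded
with probability at most $1/8$. By the same corollary, the rim event has
probability at most $(D+1)\cdot h\cdot2k/L\le1/8$. So the pass is bad with
probability at most $1/4$.

Suppose that the pass is not bad. An arc of $G_{i-1}$ leaving a forward ball
starts on its rim, and an arc entering a backward ball ends on its rim. So no
pivot tears a node of the piece tree. Every leaf $Q$ is therefore stopped by
a pivot $x$ for which $B^-(x)\cap Q$ is a nonempty prefix and $B^+(x)\cap Q$ is
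a nonempty suffix. At most two shortcuts then lead from the first vertex of
$Q$, through $x$, to the last. Consecutive leaves are joined by arcs of $P$.
Thus the distance in $G+S$ between the ends of $P$ is at most three times the
number of leaves.

If the pass is bad, that distance is still at most $D$. By
Lemma~\ref{lem:tree}, its expectation is at most $3\cdot2\lambda^h+D/4=D/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
The number of shortcuts follows from Lemma~\ref{lem:pass}, as $h=O(\log n)$.
Fix vertices $u,v$ such that $u$ reaches $v$. Let $Z_j$ be the distance from
$u$ to $v$ after $j$ passes if that distance exceeds $D$, and let $Z_j=0$
otherwise.

Condition on the first $j$ passes. If $Z_j=0$, then $Z_{j+1}=0$. If $Z_j=d>D$,
then a shortest path from $u$ to $v$ contains $\lfloor d/D\rfloor\ge d/(2D)$
arc-disjoint subpaths with $D$ arcs each. By Lemma~\ref{lem:pass}, the next
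pass saves at least $D/2$ arcs on each of them in expectation, and so at least
$d/4$ arcs in all. Hence $\E[Z_{j+1}]\le\frac34\E[Z_j]$.

As $Z_0\le n$, after the last pass $\Pr[Z_j>0]\le\E[Z_j]\le n^{-c-2}$. A union
bound over the pairs $u,v$ finishes the proof.
\end{proof}

\section{Parallel Implementation}\label{sec:parallel}

The searches in Algorithm~\ref{alg:pass} are already shallow, so the algorithm
runs in parallel as written. This section proves the main results.

\begin{theorem}\label{thm:main}
The full algorithm adds $O(kn\log^2n)$ shortcuts using
$O(km\log^3n+k^2n\log^5n)$ work and $O(kD\log^5n)$ span, all in the worst case.
With high probability, the resulting diameter is at most $D$. In particular:
\begin{enumerate}
\item For $\lambda=6$, there are $O(n\log^2n)$ shortcuts, the work is
$O(m\log^3n+n\log^5n)$, and both the span and $D$ are $O(n^{0.662})$.
\item For $\lambda=\lceil\log_2n\rceil$, there are $\Ot(n)$ shortcuts, the work
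is $\Ot(m)$, and both the span and $D$ are at most $n^{1/2+o(1)}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:reach}
Single-source reachability has a randomized parallel algorithm that is always
correct, always meets the work bound of Theorem~\ref{thm:main}, and meets its
span bound with high probability.
\end{corollary}

\begin{proof}
Add the shortcuts, then run one BFS from the source until its frontier is
empty. The answer is correct because shortcuts preserve reachability.
Implemented as below, the BFS takes $O(\log n)$ work per vertex and arc and
$O(\log n)$ span per level. With high probability it has at most $D+1$ levels.
\end{proof}

\paragraph{Model.}
The model is that of~\cite{Fineman}. A parallel loop can be launched with
constant span, and concurrent reads are allowed but concurrent writes are not
(CREW). Operating on $O(\log n)$-bit words takes unit time, as does drawing a
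uniform integer from a range of polynomial size. All the arrays and integers
below have size polynomial in $n$.

\subsection*{Running the Searches Together}

\begin{lemma}\label{lem:impl}
A pass on a graph with $m$ arcs can be implemented with $O(khm\log n)$ work and
$O(h^2L\log n)$ span.
\end{lemma}

\begin{proof}
In round $i$, record the fact that $v\in B^\sigma(x)$, for $\sigma\in\{+,-\}$,
as a triple $(x,\sigma,v)$. All searches share one frontier array and one 2--3
tree of triples. The first frontier holds $(x,+,x)$ and $(x,-,x)$ for each pivot
$x$. A step does the following.
\begin{enumerate}
\item Add the charges of the frontier to the running total, and abort if the
total exceeds the budget. Otherwise, insert the frontier into the tree and
append it to a list.
\item For each $(x,\sigma,v)$ in the frontier, write $(x,\sigma,u)$ for every
out-neighbor $u$ of $v$ if $\sigma=+$, and for every in-neighbor if $\sigma=-$.
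Prefix sums give each new triple its own cell.
\item Sort the new triples, then discard duplicates and those already in the
tree. The rest form the next frontier.
\end{enumerate}
The searches end after $r_i+1\le hL+1$ steps, or earlier if the frontier is
empty. The list then describes all the pivot balls, and hence the shortcuts.

For each listed triple $(x,\sigma,v)$, look up $(x,-\sigma,v)$, and look up
$(x,\sigma,u)$ for all in-neighbors and out-neighbors $u$ of $v$. These lookups
form one batch, and they identify the marked vertices and arcs. Remove repeated
marks by sorting, and build the adjacency arrays of $G_i$ by prefix sums.

Each step has $O(\log n)$ span, as does the construction of $G_i$. This gives
the span bound. Each listed triple $(x,\sigma,v)$ accounts for
$O((1+\deg(v))\log n)$ work, including the budget test on the triples it
generates. Since $m/n\ge1/2$, this is $O(\log n)$ times its charge. The charges
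of the listed triples total at most $48khm$, even in a pass that aborts. The
remaining work is $O(m\log n)$ per round.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:diam} bounds the diameter and the number of shortcuts. There
are $O(\log n)$ passes, each on a graph with $O(m+kn\log^2n)$ arcs, and one sort
merges the output of a pass into the graph. Lemma~\ref{lem:impl}, with
$h=O(\log n)$ and $L=32khD$, gives the work and the span.

If $\lambda=6$, then $k=15$ and $D\le144\,n^{\log_{15}6}$. Since
$\log_{15}6=0.6616\ldots<0.662$, both $D$ and $D\log^5n$ are $O(n^{0.662})$.

For the second setting, $\lambda^2\le3k$ and $k^{h-1}<n$ give
$D\le24\lambda\cdot3^{h/2}\sqrt n$. If $\lambda=\lceil\log_2n\rceil$, then
$k=O(\log^2n)$ and $h=O(\log n/\log\log n)$, so $kD\log^5n\le n^{1/2+o(1)}$.
\end{proof}

\section{Conclusions}

Fineman's theorem and its improvement by JLS both follow from one sampling
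lemma, applied once to a path and once to a single vertex. The proof also shows
where the factor $n^{o(1)}$ comes from. Lemma~\ref{lem:key} pays $1/p_i$ for
each of the two directions, and the resulting factor of $2$ compounds over the
rounds. With the recurrence $a_{i+1}\le a_i+ka_{i-1}$ and $k=\Theta(\log^2n)$,
there would be only $\Ot(\sqrt n)$ pieces. Is there an equally simple algorithm
that achieves this?

A second question concerns distances. The hopsets of Cao, Fineman, and
Russell~\cite{CFR} also duplicate vertices near the boundaries of balls. Can
that construction be shortened in the same way?

\end{document}
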